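\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dto}{\dashrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Syz}{Syz}

\title{The bigraded Jacobian dual criterion by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the criterion of Botbol, Bus\'e, Chardin, Hassanzadeh, Simis and Tran for the birationality of a rational map defined on a product of two projective varieties. The corank of each Jacobian dual matrix is the dimension of a vector space over the function field of the image. The criterion, together with its inversion formula, then follows from the rank--nullity theorem and Cramer's rule. We also revisit the tests by linear syzygies and the maps from $\PP^1\times\PP^1$ to $\PP^2$ of low bidegree.
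\end{abstract}

\section{Introduction}

Whether a rational map is birational can often be read from the relations among its defining forms. Syzygies were used for this purpose in \cite{HKS}. The method grew, through \cite{RS,S,DHS}, into the \emph{Jacobian dual criterion}, which decides birationality by the rank of one matrix and produces the inverse from its minors. Botbol, Bus\'e, Chardin, Hassanzadeh, Simis and Tran extended the criterion to maps whose source is a product of two varieties \cite[Theorem 2]{BBCHST}. Versions with more factors appear in \cite[Theorem 4.4]{BCD} and \cite{St}.

The proof in \cite{BBCHST} has two separate halves. Necessity rests on an isomorphism between the Rees algebra of the base ideal and a multi-Rees algebra attached to the inverse map, followed by a comparison with the syzygies of the inverse. Sufficiency rests on the Koszul--Hilbert lemma of \cite{DHS}, which is derived there from the Hilbert--Burch theorem. The treatment in \cite{BCD} and the sketch in \cite{St} also go through the identification of the graph of the map with that of its inverse.

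\medskip

The purpose of this note is to show that none of these tools is needed. Let $K$ be the function field of the image. After clearing denominators, a $K$-linear relation among the affine coordinates of one factor of the source is a combination of rows of the corresponding Jacobian dual matrix, and conversely. Hence the corank of the matrix is the dimension of the $K$-span of these coordinates. This span contains $1$, so it has dimension one exactly when the coordinates lie in $K$. Both implications are obtained at once.

The closest earlier work is that of Chardin, Hassanzadeh and Simis \cite[\S 3.4, Remark 3.10]{CHS}. For a generically finite map on a subvariety of one projective space, they identify the Jacobian dual rank with the number of independent linear equations of the generic fiber of the graph. Lemma~\ref{lem:corank} below is a form of that identification, and the idea of working over the function field of the image should be credited accordingly. In \cite{CHS} the generic fiber is studied through a localized Rees algebra, whose multiplicity is the degree of the map. Here we need neither this algebra, nor multiplicities, nor generic finiteness. We also use the observation, made in \cite{DHS}, that the vector of source coordinates is a null vector of the Jacobian dual matrix.

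\medskip

Section~\ref{sec:general} contains the complete proof of the criterion, namely Lemma~\ref{lem:corank} and Theorem~\ref{thm:main}, followed by an application to linear syzygies. Section~\ref{sec:plane} is a complement and plays no role in that proof. It gives direct arguments for the plane maps of low bidegree studied in \cite{BBCHST}, and corrects the criterion in bidegree $(2,2)$. Statement numbers for \cite{BBCHST} refer to the arXiv version of February 2016.

\section{The general criterion}\label{sec:general}

Let $k$ be an algebraically closed field of any characteristic. Let $X\subset\PP^n$, $Y\subset\PP^m$ and $Z\subset\PP^s$ be irreducible projective varieties, with homogeneous coordinates $\xx=(x_0,\ldots,x_n)$, $\yy=(y_0,\ldots,y_m)$ and $\zz=(z_0,\ldots,z_s)$. Write $R$ for the bihomogeneous coordinate ring of $X\times Y$ and $S=k[\zz]/\fc$ for the homogeneous coordinate ring of $Z$. Both are domains. We number the coordinates so that $x_0,y_0\neq0$ in $R$ and $z_0\neq 0$ in $S$. Throughout,
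$$\Fc:X\times Y\dto Z$$
is a rational map given by forms $\ff=(f_0,\ldots,f_s)$ of $R$ of the same bidegree, not all zero.

\subsection{Jacobian dual matrices and linear relations}

An \emph{$\xx$-relation} is a vector $(Q_0,\ldots,Q_n)$ of forms of $k[\zz]$ of a common degree such that
$$Q_0(\ff)\,x_0+\cdots+Q_n(\ff)\,x_n=0\quad\text{in }R.$$
The $\xx$-relations span a graded submodule of $k[\zz]^{n+1}$. Let $\Psi_\xx$ be a matrix whose rows form a finite set of homogeneous generators of this module. Define $\Psi_\yy$, with $m+1$ columns, in the same way. Ranks over $S$ are taken after reduction modulo $\fc$.

These are the partial Jacobian dual matrices of \cite{BBCHST}. Indeed, the ideal $\Jc$ of equations of the Rees algebra of $(\ff)$ is the kernel of the map $k[\xx,\yy,\zz]\to R[t]$, $z_j\mapsto f_jt$. Its forms of degree $(1,0,\ast)$ are therefore the sums $\sum Q_i(\zz)x_i$ given by the $\xx$-relations, and the $\xx$-derivatives of such a sum are the $Q_i$.

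When $\Fc$ is dominant, the substitution $\zz\mapsto\ff$ embeds the function field $K:=k(Z)$ into
$$L:=k(X\times Y)=k(\xi_0,\ldots,\xi_n,\eta_0,\ldots,\eta_m),\qquad \xi_i:=x_i/x_0,\quad \eta_j:=y_j/y_0.$$
As for any dominant map of varieties, $\Fc$ is birational if and only if $K=L$.

\begin{lem}\label{lem:corank}
If $\Fc$ is dominant, then
\begin{align*}
\rank_S\Psi_\xx&=n+1-\dim_K(K\xi_0+\cdots+K\xi_n),\\
\rank_S\Psi_\yy&=m+1-\dim_K(K\eta_0+\cdots+K\eta_m).
\end{align*}
\end{lem}

\begin{proof}
Divide each row of $\Psi_\xx$ by $z_0^e$, where $e$ is the degree of that row. This gives a matrix $\overline\Psi$ over $K$ of rank $\rank_S\Psi_\xx$. By the rank--nullity theorem, it suffices to show that the rows of $\overline\Psi$ span the kernel of
$$\varepsilon:K^{n+1}\longrightarrow L,\qquad (\lambda_0,\ldots,\lambda_n)\longmapsto\textstyle\sum\lambda_i\xi_i.$$
Any $\lambda\in K^{n+1}$ can be written as $(Q_0,\ldots,Q_n)/Q$, with forms of a common degree and $Q\notin\fc$. Then
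$$\varepsilon(\lambda)=\frac{\sum Q_i(\ff)\,x_i}{Q(\ff)\,x_0},$$
so $\varepsilon(\lambda)=0$ if and only if $(Q_0,\ldots,Q_n)$ is an $\xx$-relation. In particular, the rows of $\overline\Psi$ lie in $\ker\varepsilon$. Conversely, an $\xx$-relation is a homogeneous combination of the rows of $\Psi_\xx$. Dividing it by $Q$ expresses $\lambda$ as a $K$-linear combination of the rows of $\overline\Psi$. The argument for $\Psi_\yy$ is the same.
\end{proof}

\subsection{The bigraded Jacobian dual criterion}

The following is \cite[Theorem 2]{BBCHST}. The non-degeneracy of $X$, $Y$ and $Z$, which is assumed there, is not required.

\begin{thm}\label{thm:main}
The map $\Fc$ is birational with image $Z$ if and only if
$$\rank_S\Psi_\xx=n\quad\text{and}\quad\rank_S\Psi_\yy=m.$$
In this case, the component $Z\dto X$ of the inverse is given by the signed ordered maximal minors of any $n\times(n+1)$ submatrix of $\Psi_\xx$ of rank $n$ over $S$. The component $Z\dto Y$ is given likewise by any $m\times(m+1)$ submatrix of $\Psi_\yy$ of rank $m$ over $S$.
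\end{thm}

\begin{proof}
If $\Fc$ is not dominant, some form $Q\notin\fc$ satisfies $Q(\ff)=0$. The rows of $Q\cdot\mathrm{Id}_{n+1}$ are then $\xx$-relations, so $\rank_S\Psi_\xx=n+1$ and both sides of the equivalence fail.

Assume that $\Fc$ is dominant. Since $\xi_0=1$, Lemma~\ref{lem:corank} shows that $\rank_S\Psi_\xx=n$ if and only if every $\xi_i$ lies in $K$. Similarly, $\rank_S\Psi_\yy=m$ if and only if every $\eta_j$ lies in $K$. Together these conditions say that $K=L$, which proves the equivalence.

Let $M$ be an $n\times(n+1)$ submatrix of $\Psi_\xx$ of rank $n$ over $S$, and let $\Delta=(\Delta_0,\ldots,\Delta_n)$ be its signed maximal minors. They are forms of a common degree, not all in $\fc$, so $\Delta(\ff)\neq0$ by dominance. Thus the null space of $M(\ff)$ over the fraction field of $R$ is a line. It contains $\Delta(\ff)$ by Cramer's rule, and it contains $\xx$ because the rows of $M$ are $\xx$-relations. Hence
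$$(\Delta_0(\ff):\cdots:\Delta_n(\ff))=(x_0:\cdots:x_n),$$
that is, $\Delta$ defines the first component of $\Fc^{-1}$. The second component is obtained in the same way.
\end{proof}

\begin{rem}\rm
The product structure and the hypothesis on $k$ served only to make the source integral. The same proof applies, over any field, to an integral closed subvariety of a product of any number of projective spaces, with one rank condition for each factor. Lemma~\ref{lem:corank} also gives $[L:K]\geq n+1-\rank_S\Psi_\xx$ for a dominant map; compare \cite[\S 4]{CHS}.
\end{rem}

\subsection{A test by linear syzygies}

We now recover \cite[Proposition 3]{BBCHST} without Rees algebras of modules. The way syzygies cut out the fibers in the proof is the idea behind the row ideals of \cite{EU}.

\begin{prop}
Let $\Fc:\PP^n\times\PP^m\dto\PP^s$ have an image $Z$ of dimension $n+m$. Suppose that some matrix $M$, whose columns are syzygies of $\ff$ of bidegrees $(1,0)$ and $(0,1)$, has rank $s$. Then $\Fc$ is birational onto $Z$.
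\end{prop}

\begin{proof}
Ordering the columns by bidegree, write $\zz M=(\xx N'\mid\yy N'')$, where $N'$ and $N''$ have linear entries in $\zz$. The columns of $N'$ are $\xx$-relations and those of $N''$ are $\yy$-relations.

Let $U$ be the dense open set where $\ff\neq0$ and $M$ has rank $s$. Since $\dim Z=n+m$, we can choose $p\in U$ lying in a finite fiber of $\Fc|_U$. Put $\gamma=\ff(p)$. The equations $\xx N'(\gamma)=0$ and $\yy N''(\gamma)=0$ define a product $\Lambda$ of two linear spaces, and $p\in\Lambda$. For $q\in\Lambda\cap U$, the left null space of $M(q)$ is a line containing both $\gamma$ and $\ff(q)$, so $\Fc(q)=\Fc(p)$. Thus $\Lambda\cap U$ is finite, which forces $\Lambda=\{p\}$.

Consequently $N'(\gamma)$ has rank $n$ and $N''(\gamma)$ has rank $m$. As $\gamma$ represents a point of $Z$, we get $\rank_S\Psi_\xx\geq n$ and $\rank_S\Psi_\yy\geq m$. Lemma~\ref{lem:corank} gives the opposite inequalities, and Theorem~\ref{thm:main} applies.
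\end{proof}

\section{Plane maps of low bidegree}\label{sec:plane}

In this section $R=k[x,y;u,v]$, and $\phi:\PP^1\times\PP^1\dto\PP^2$ is a dominant map given by forms $\ff=(f_0,f_1,f_2)$ without common factor. Let $I=(\ff)$, let $\Bc$ be the base scheme, and let $\Syz(I)\subset R^3$ be the module of syzygies, graded by the bidegree of the entries. Note that $\Syz(I)_{(0,0)}=0$ by dominance.

\subsection{Maps of bidegree $(1,b)$}

These maps are also treated in \cite{BCD}. Put $T=k[u,v]$ and write $\ff=xp+yq$ with $p,q\in T_b^3$. The cross product $p\times q$ is nonzero, since otherwise $\phi$ would depend only on $(u:v)$. Removing its common factor leaves a vector $w\in T_d^3$ with coprime entries. The syzygies with entries in $T$ are the vectors orthogonal to $p$ and $q$, that is, the multiples of $w$. In particular $d\geq1$.

\begin{lem}\label{lem:1b}
One has $\deg\phi=d$, and $\Bc$ is a local complete intersection of degree $2b-d$.
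\end{lem}

\begin{proof}
Put $\zeta=\ff/f_0=(1,\zeta_1,\zeta_2)$. Then $K=k(\zeta_1,\zeta_2)$, with $\zeta_1,\zeta_2$ algebraically independent. The polynomial $\zeta\cdot w(\tau,1)\in k[\zeta_1,\zeta_2,\tau]$ is of degree one in $\zeta_1,\zeta_2$ with coprime coefficients, hence irreducible. It has degree $d$ in $\tau$ and vanishes at $t=u/v$, so $[K(t):K]=d$ by Gauss's lemma. Moreover, $\zeta=\alpha\,p(t,1)+\beta\,q(t,1)$ with $\alpha,\beta\in L$ and $\alpha/\beta=x/y$. Since $p\times q\neq0$, Cramer's rule gives $\alpha,\beta\in K(t)$. Hence $L=K(t)$.

By the Hilbert--Burch theorem, the vectors of $T^3$ orthogonal to $w$ form a free module with a basis $r_1,r_2$ of degrees $\mu_1,\mu_2$, where $\mu_1+\mu_2=d$ and $r_1\times r_2=w$. Thus $\ff=g_1r_1+g_2r_2$ with $g_i$ of bidegree $(1,b-\mu_i)$. As $w$ has no zero on $\PP^1$, the vectors $r_1,r_2$ are independent at every point. So $\Bc$ is the scheme $g_1=g_2=0$, of degree $(b-\mu_1)+(b-\mu_2)$.
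\end{proof}

Thus $\phi$ is birational if and only if it has a nonzero syzygy of bidegree $(0,1)$. For $b=1$, this and symmetry give \cite[Proposition 7]{BBCHST}. For $b=2$ we obtain \cite[Theorem 9]{BBCHST}.

\begin{thm}
In bidegree $(1,2)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is birational;
\item[(ii)] $\deg\Bc=3$;
\item[(iii)] $\dim_k\Syz(I)_{(0,1)}=1$;
\item[(iv)] $\dim_k\Syz(I)_{(1,1)}=3$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:1b}, each of (i), (ii) and (iii) says that $d=1$. For (iv), we use that any two syzygies satisfy $\sigma\times\sigma'=c\,\ff$ with $c\in R$, because the $f_i$ are coprime.

Suppose that $d=1$. Then $\sigma\mapsto(w\times\sigma)/\ff$ is a linear map $\Syz(I)_{(1,1)}\to k$, whose kernel $R_{(1,0)}w$ has dimension $2$. After a change of coordinates in $\PP^2$ we have $w=(v,-u,0)$, so $\ff=(ug,vg,ug'+vg'')$ with $g,g',g''$ of bidegree $(1,1)$ and $g\neq 0$. The syzygy $(g',g'',-g)$ is not in the kernel, and (iv) follows.

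Conversely, assume (iv). The cross product induces a linear map from the three-dimensional space $\bigwedge^2\Syz(I)_{(1,1)}$ to the two-dimensional space $R_{(1,0)}\ff$. Every bivector of a three-dimensional space is decomposable, so there are $k$-independent $\sigma,\sigma'\in\Syz(I)_{(1,1)}$ with $\sigma\times\sigma'=0$. They are nonconstant multiples of one syzygy $\rho$ with coprime entries, necessarily of bidegree $(1,0)$ or $(0,1)$. In the first case, $\rho\times\sigma''=0$ for every $\sigma''\in\Syz(I)_{(1,1)}$, because $R_{(1,-1)}=0$. Then $\Syz(I)_{(1,1)}=R_{(0,1)}\rho$ has dimension $2$, a contradiction. So $\rho$ has bidegree $(0,1)$ and $d=1$.
\end{proof}

\subsection{Maps of bidegree $(2,2)$}

We use three classical facts. First, $\deg\phi=8-\sum_{P\in\Bc}e_P$, where $e_P$ is the Hilbert--Samuel multiplicity of $I$ at $P$ \cite[\S 4.4]{F}. Second, $e_P$ is at least the length of $\Bc$ at $P$, with equality if and only if $\Bc$ is a complete intersection at $P$ \cite[Chapter 4]{BH}. Third, three coprime quadrics defining a plane Cremona map are the $2$-minors of a $3\times2$ matrix of linear forms (see \cite{HS}). The genus argument below is the usual one for homaloidal nets.

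\begin{thm}\label{thm:22}
In bidegree $(2,2)$, the map $\phi$ is birational if and only if $\deg\Bc=6$ and $\Bc$ is not a local complete intersection.
\end{thm}

\begin{proof}
If these conditions hold, then $\sum e_P\geq7$, so $\deg\phi=1$.

Conversely, let $\phi$ be birational. Resolving its base points gives a birational morphism from a smooth surface to $\PP^2$, which is an isomorphism over the complement of a finite set. Hence a general curve of the net spanned by $\ff$ is integral, rational and smooth outside $\Bc$. Its arithmetic genus is $1$, so it is singular at some point of $\Bc$. Since $\Bc$ is finite and being singular at a given point is a linear condition, all the $f_i$ are singular at one point, say $x=u=0$.

The $f_i$ are therefore quadratic forms in $xu,xv,yu$. These quadratic forms are coprime, and they define a Cremona map because $(xu:xv:yu)$ is birational. So the $f_i$ are the $2$-minors of a $3\times2$ matrix of forms of bidegree $(1,1)$, and the Hilbert--Burch theorem gives a resolution
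$$0\longrightarrow R(-3,-3)^2\longrightarrow R(-2,-2)^3\longrightarrow I\longrightarrow0.$$
The Hilbert polynomial of $R/I$ is then $6$. As $\sum e_P=7$, the scheme $\Bc$ is not a local complete intersection.
\end{proof}

\begin{rem}\rm
Theorem~\ref{thm:22} replaces \cite[Theorem 16]{BBCHST}, whose list of local ideals is incomplete as printed in the version cited. That list allows only colength $3$ or $5$ at the base point of largest multiplicity. Take
$$\ell_1=xv,\qquad \ell_2=yu-xv,\qquad \ell_3=yu-xv-xu.$$
The map $(\ell_1\ell_2:\ell_1\ell_3:\ell_2\ell_3)$ has no common factor. It is birational because $\ell_1,\ell_2,\ell_3$ is a basis of $\langle xu,xv,yu\rangle$. On the chart $y=v=1$, with $c=u-x$, its base ideal is $(xc,c^2,x^3)$, of colength $4$. The remaining base points have total length $2$, so this is the point of largest multiplicity.
\end{rem}

\end{document}
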